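# An empty spacetime that accelerates without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tartaglia and Capone proposed that a divergence-free vector, coupled to the scalar curvature through its norm, can accelerate the expansion of empty space. Their solution assumes the Robertson–Walker symmetry. In the covariant theory it also requires dust, and it accelerates for less than half an e-fold. We show that, for another class of coupling functions, acceleration needs neither matter nor symmetry. The action has no potential and no dimensional constant besides Newton's. Arbitrarily inhomogeneous vacuum data accelerate for ever and are future geodesically complete, once the norm of the vector is small enough. Such universes exist on a closed three-manifold if and only if it admits positive scalar curvature. The final Hubble rate can vary in space, and is fixed by the spatial curvature through an elliptic equation. Histories with arbitrarily long inflation, deceleration and late acceleration are obtained in vacuum and are nonlinearly stable. The models do not satisfy local tests of gravity.

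## I. INTRODUCTION

Accelerated expansion is usually put into Einstein's equations through a cosmological constant or a potential. One may ask whether empty spacetime could accelerate with neither, because of some structure of its own.

Tartaglia and Capone [1] proposed such a structure. They regard spacetime as a continuum strained by a defect, and describe the strain by a timelike vector $\gamma$ with zero divergence. Its norm $\chi$ enters the Lagrangian as $e^{-\chi^2}R$. For a flat Robertson–Walker (RW) metric they found a one-parameter expansion law, which they read as inflation followed by a later accelerated era. Further work added matter and supernova fits [2,3], and then moved to a tensor description of the strain [4]. Apart from a weak-field calculation, the vector theory was studied only under the RW symmetry.

Similar couplings have been considered for fluids [5]. The most recent treatment we know obtains early acceleration from dark matter coupled to the Einstein tensor. It retains a cosmological constant and stops at linear perturbations [6].

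Nonlinear theorems on accelerated expansion exist in general relativity, for small [7–9] and for large [10] data. They rely on a cosmological constant, or on a potential or an equation of state that acts as one. Even a cosmological constant does not prevent every homogeneous closed universe from recollapsing [11].

Here we keep the form $F(\chi)R$ and choose $F$ so that positive spatial curvature drives the expansion. Our main result is that vacuum data with no symmetry, and with no smallness of the inhomogeneities, then accelerate for ever if $\chi$ is small. We determine the topologies on which this happens and the final expansion rate. We also show that no expanding homogeneous solution on the three-sphere recollapses. We know of no earlier existence theorem for this theory without symmetry.

Several tools are borrowed. The multiplier in the action is that of variational fluid dynamics [12], and it behaves as a cuscuton [13]. The hyperbolic reduction adapts the densitized-lapse systems of Ref. [14], coupled to an elliptic equation as in Ref. [15]. The initial data come from the conformal method [16].

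Section II introduces the model and its homogeneous solutions. Section III removes the symmetry. Section IV adds matter, Sec. V concerns local gravity, and Sec. VI discusses the results. We use the signature $(-,+,+,+)$ and set $8\pi G=c=1$.

## II. A FIRST MODEL: THE HOMOGENEOUS UNIVERSE

### A. The field equations

Write $\gamma^\mu=\chi u^\mu$, with $u$ a unit timelike vector. We impose the divergence condition with a multiplier $\theta$:

$$S=\int\Big[\tfrac12F(\chi)R+\gamma^\mu\partial_\mu\theta\Big]\sqrt{-g}\,d^4x .\tag{1}$$

Varying $\theta$, the density $\sqrt{-g}\,\gamma^\mu$ and the metric gives

$$\begin{gathered}\nabla_\mu\gamma^\mu=0,\qquad \partial_\mu\theta=\tfrac12F'R\,u_\mu,\\ FG_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)F=-\tfrac12\chi F'R\,(g_{\mu\nu}+u_\mu u_\nu).\end{gathered}\tag{2}$$

Where $F'R\ne0$, the flow is orthogonal to the surfaces of constant $\theta$. Throughout we consider flows orthogonal to a foliation on whose slices $\theta$ is constant.

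Define $a=\chi^{-1/3}$ and $\alpha=d\ln F/d\ln a$. Since $\gamma$ is conserved, $a$ is the local scale factor along each flow line, with or without symmetry. A dot denotes the derivative with respect to proper time $\tau$ along the line.

For a RW metric of curvature $k$, with matter of density $\rho$ added, the time-time equation is

$$3F\big[(1+\alpha)\dot a^2+k\big]=a^2\rho .\tag{3}$$

When $\dot a\neq0$, the remaining metric equation follows from the Bianchi identity.

For $F=e^{-\chi^2}$ and $k=\rho=0$, Eq. (3) forces $\dot a=0$. The law of Ref. [1], which was obtained without varying the lapse, is

$$\dot a^2=\frac{a^5e^{1/a^6}}{a^6+6}.\tag{4}$$

It solves Eq. (3) with dust of density $\rho=3/a^3$. Moreover, $\ddot a$ has the sign of $-(a^{12}-24a^6+36)$. The early expansion is therefore decelerated, and the only accelerated era lasts $\frac16\ln(7+4\sqrt3)\simeq0.44$ e-folds.

### B. Choosing $F(\chi)$

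For $k>0$, Eq. (3) does have expanding vacuum solutions:

$$\dot a^2=-\frac{k}{1+\alpha},\qquad\text{that is,}\qquad\frac{d\ln (aF)}{d\ln a}=-\frac{k}{\dot a^2}.\tag{5}$$

Any closed expansion law thus determines $F$ up to a constant factor. From now on we assume that $F$ is smooth and positive for $a$ above some value, and that in this range

$$-2<\alpha<-1,\qquad aF=J(1/a),\qquad J(0)>0,\quad J'(0)=0,\quad J''(0)>0,\tag{6}$$

with $J$ smooth up to zero. The first condition means $\dot a^2>k$. The others give $\dot a/a\to H_*=[kJ(0)/J''(0)]^{1/2}$.

The simplest example, valid for $\chi<1$, is

$$F=\chi^{1/3}\exp\big(\tfrac12\chi^{2/3}\big),\qquad a=e^{\tau/Q},\qquad Q=k^{-1/2}.\tag{7}$$

The only parameter is an integration constant, the total charge $2\pi^2Q^3$ of the vector.

A second example is the $F$ that Eq. (5) assigns to

$$\frac{\dot a^2+k}{a^2}=\frac{H_*^2a^4+c_ma+c_r}{a^4+a_e^4},\tag{8}$$

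with positive constants. It satisfies (6) on a range $a\geq a_0$ when $k$ is small. For well separated scales it describes inflation until $a\sim a_e$, then radiation-like and dust-like eras, and finally de Sitter expansion. Inflation lasts as long as we wish if $k$ is small enough. Also $R=3a^{-3}\,d[a^2(\dot a^2+k)]/da$ is positive.

The field equations are invariant under $(g,\gamma,\theta)\to(\lambda^2g,\gamma/\lambda,\theta/\lambda)$, so we now set $k=1$.

### C. Equivalent matter distribution

Put

$$\tilde g=Fg,\qquad \tilde u=u/\sqrt F,\qquad \phi=\sqrt{3/2}\,\ln F,\qquad b=e^\ell=a\sqrt F .$$

By (6), each of $\chi$, $\phi$ and $\ell$ determines the other two. Up to a divergence, the action becomes

$$S=\int\Big[\tfrac12\tilde R-\tfrac12(\partial\phi)^2+b^{-3}\tilde u^\mu\partial_\mu\theta\Big]\sqrt{-\tilde g}\,d^4x .\tag{9}$$

Let $h=\tilde g+\tilde u\otimes\tilde u$, $p=b^{-3}\tilde u^\mu\partial_\mu\theta$ and $\beta=-3\,d\ell/d\phi$. Besides $d\theta\parallel\tilde u$, the equations are

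$$\tilde R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+p\big(h_{\mu\nu}-\tfrac32\tilde g_{\mu\nu}\big),\qquad\tilde\Box\phi=-\beta p,\qquad\tilde\nabla_\mu(b^{-3}\tilde u^\mu)=0 .\tag{10}$$

The equivalent matter is a massless scalar together with a pressure $p$ that carries no energy density.

The theory is encoded in the function

$$\sigma(\ell)=\frac16\Big(\frac{d\phi}{d\ell}\Big)^2=\frac{3}{2\beta^2}=\frac{\alpha^2}{(2+\alpha)^2}>1 .$$

With $y=1/a$ we have $b^{-2}=y/J(y)$ and $1+\alpha=-yJ'/J$. Hence, for large $\ell$,

$$\sigma-1=e^{-4\ell}\,\varsigma(e^{-2\ell}),\qquad\varsigma\text{ smooth},\quad\varsigma(0)>0 .\tag{11}$$

In comoving coordinates, $\tilde g=-N^2dt^2+h_{ij}dx^idx^j$. Let $\partial_\perp=N^{-1}\partial_t$ and $K_{ij}=\frac12\partial_\perp h_{ij}$, with trace $K$ and trace-free part $\mathring K$. Conservation of $\gamma$ says that $b^{-3}\sqrt h$ does not depend on time, so $K=3\partial_\perp\ell$. The constraints and the evolution equation are

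$$R(h)=|\mathring K|^2+6\sigma|D\ell|^2+\tfrac23(\sigma-1)K^2,\tag{12}$$

$$\mathcal C_j\equiv D_kK^k{}_j-D_jK-2\sigma KD_j\ell=0,\tag{13}$$

$$\partial_t(\sqrt h\,K^i{}_j)=\sqrt h\,\Big[D^iD_jN-N\big(R^i{}_j-6\sigma D^i\ell D_j\ell+\tfrac12p\,\delta^i_j\big)\Big].\tag{14}$$

The physical expansion rate is

$$\dot a=\frac{2}{2+\alpha}\,\frac{bK}{3}.\tag{15}$$

Equation (12) shows the mechanism. Every term on its right is nonnegative, so the spatial curvature bounds the shear. As $\sigma\to1$, a given curvature supports an ever faster expansion.

### D. Anisotropic universes

Take any left-invariant data on $S^3$, with charge $2\pi^2$ and $K>0$, and define

$$\mathcal K=(\sigma-1)(bK/3)^2=\tfrac16b^2\big[R(h)-|\mathring K|^2\big].$$

Equations (13) and (14) give $\partial_\perp R(h)=-2R^{ij}K_{ij}$ and $\partial_\perp\mathring K^i{}_j=-K\mathring K^i{}_j-\mathring R^i{}_j$. The terms containing $\mathring R^{ij}\mathring K_{ij}$ cancel in $\partial_\perp\mathcal K$, leaving

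$$\frac{d\mathcal K}{d\ell}=\tfrac23b^2|\mathring K|^2\ge0,\qquad\dot a^2=-\frac{\mathcal K}{1+\alpha}.\tag{16}$$

Let $\lambda_i$ be the eigenvalues of $b^{-2}h$ relative to the unit sphere; their product is one. Then [17]

$$b^2R(h)=4\sum_{i<j}\lambda_i\lambda_j-2\sum_i\lambda_i^2\le6,$$

by the Schur and arithmetic-geometric mean inequalities. Thus $\mathcal K$ stays between its initial value $\mathcal K_0>0$ and $1$, and

$$|\mathring K|^2/K^2\le2(\sigma-1)/(3\mathcal K_0).$$

This bounds the logarithmic $\ell$-derivative of $b^{-2}h$, so the solution exists for all larger $\ell$. Comparing Eqs. (16) and (5), we conclude:

*Every expanding homogeneous vacuum solution on $S^3$ expands for ever and isotropizes. At each value of $a$, its $a\ddot a/\dot a^2$ is at least that of the RW solution.*

For the coupling (7), every such solution accelerates at all times.

## III. THE BEHAVIOUR OF SPACETIME WITHOUT SYMMETRY

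### A. Rescaled equations

Let the slices be copies of a closed connected three-manifold $\Sigma$. Fix a smooth metric $\hat q$ whose volume element is the conserved density $b^{-3}\sqrt h$.

Let $\epsilon(t)$ be the value of $\sqrt{\sigma-1}$ at $\ell=t$, and let $\mathcal H=1/\epsilon$. By Eq. (11), $\epsilon$ decays as $e^{-2t}$. We label the slices by

$$\partial_t\theta=-2e^{2t}(\partial_t\mathcal H+2\mathcal H+2\epsilon),\tag{17}$$

and define $q$, $\psi$, $M$ and $X$ by

$$\begin{gathered}h=e^{2t}q,\qquad\ell=t+\psi,\qquad e^{3\psi}=\sqrt q/\sqrt{\hat q},\\ N=\epsilon e^{t+3\psi}M,\qquad K^i{}_j=e^{-t-3\psi}(\mathcal H\delta^i_j+X^i{}_j).\end{gathered}\tag{18}$$

We also write $w=e^{2\psi}$, $q=w\bar q$ and $X^i{}_j=A^i{}_j+x\delta^i_j$, with $A$ trace free. The RW solution has $q=\hat q$ equal to the unit sphere, $X=0$ and $M=1$. Below, $\sigma$ and $\sigma_\ell=d\sigma/d\ell$ are evaluated at $\ell=t+\psi$.

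Using $\sqrt h\,Np=\sqrt{\hat q}\,\partial_t\theta$, and with $L=e^{3\psi}M$, the evolution equations become

$$\partial_tq_{ij}=2(M-1)q_{ij}+2\epsilon MX_{ij},\tag{19}$$

$$\partial_tX^i{}_j+2X^i{}_j=\epsilon\Big\{e^{3\psi}\big[D^iD_jL-L(R^i{}_j-6\sigma D^i\psi D_j\psi)\big]+2\delta^i_j\Big\}.\tag{20}$$

In the rescaled equations, indices are moved with $q$ and barred operators refer to $\bar q$. The constraints are

$$-2\bar\Delta w+\bar Rw=\frac{|A|^2+6(\sigma-1)(\mathcal H+x)^2}{w}+6(\sigma-1)w|\bar D\psi|^2,\tag{21}$$

$$\bar D_kA^k{}_j=2\partial_jx+6(\sigma-1)(\mathcal H+x)\partial_j\psi .\tag{22}$$

It remains to find the lapse. Let $\mathcal R_{\mu\nu}$ and $\mathcal E$ be the left minus the right sides of the first two equations (10). With $\Pi=\partial_\perp\phi$, and in terms of $h$, we have the identities

$$\begin{aligned}\partial_\perp K&=N^{-1}D^2N-K_{ij}K^{ij}-\Pi^2-\tfrac32p-\mathcal R_{\perp\perp},\\ \partial_\perp\Pi&=N^{-1}D^i(ND_i\phi)-K\Pi+\beta p-\mathcal E .\end{aligned}$$

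Now differentiate the identity $K+\beta\Pi=0$, and use $(d\beta/d\phi)(d\phi/d\ell)^2=3\sigma_\ell/2\sigma$. One finds that $\mathcal R_{\perp\perp}+\beta\mathcal E=0$ is equivalent to

$$-D^i\big[b^3D_i(N/b^3)\big]+N\Big[|\mathring K|^2+\tfrac23(\sigma-1)K^2-\frac{3\sigma_\ell}{2\sigma}\Big(\frac{K^2}{9}-|D\ell|^2\Big)\Big]=\frac{3(1-\sigma)}{2\sigma}Np .$$

No constraint was used in this step. In the rescaled variables the equation reads

$$-e^{-3\psi}D^i(e^{3\psi}D_iM)+\mathcal UM=\mathcal S,\tag{23}$$

where

$$\begin{aligned}\mathcal U&=w^{-3}\Big\{|A|^2+(\mathcal H+x)^2\Big[6(\sigma-1)-\frac{3\sigma_\ell}{2\sigma}\Big]\Big\}+\frac{3\sigma_\ell}{2\sigma}|D\psi|^2,\\ \mathcal S&=3w^{-3}\,\frac{\sigma-1}{\sigma}\,\mathcal H\,(\partial_t\mathcal H+2\mathcal H+2\epsilon).\end{aligned}\tag{24}$$

We call a state *admissible* if $q$ is positive definite, $\ell$ lies in the range of (6), and $\mathcal U$ and $\mathcal S$ are positive. Equation (23) then has a unique solution, and the maximum principle gives

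$$\min(\mathcal S/\mathcal U)\le M\le\max(\mathcal S/\mathcal U).\tag{25}$$

### B. The Cauchy problem

Let $\hat\nabla$ be the connection of $\hat q$, and let $\|\cdot\|_r$ be the corresponding $H^r$ Sobolev norm. Fix an integer $s\ge5$.

Put $f_j[q]=q^{kl}(\hat\nabla_kq_{lj}-\hat\nabla_jq_{kl})$. Up to terms with at most one derivative of $q$,

$$R_{ij}=-\tfrac12q^{kl}\hat\nabla_k\hat\nabla_lq_{ij}+\hat\nabla_{(i}f_{j)}[q]+3\hat\nabla_i\hat\nabla_j\psi .$$

In Eq. (20), the last term cancels against the same term in $D_iD_jL$.

We promote $f_j$ to an independent unknown and set $\zeta_j=f_j-f_j[q]$. We replace $R_{ij}$ by $R_{ij}+D_{(i}\zeta_{j)}$ in Eq. (20), and we require

$$\partial_t\zeta_j=-2N\mathcal C_j .\tag{26}$$

By Eq. (19), $\partial_tf_j[q]$ contains derivatives of $X$ only through $2\epsilon M(D^kX_{kj}-3\partial_jx)$. Equation (26) removes exactly this term.

Finally, we introduce an unknown $Z_{kij}$ in place of $\hat\nabla_kq_{ij}$, also in Eq. (23), and trade it for $P_{kij}=Z_{kij}-q_{ki}f_j-q_{kj}f_i$. The system consists of Eqs. (19), (23) and

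$$\begin{aligned}\partial_tf_j&=-4\partial_jM+12M(\sigma-1)\partial_j\psi+(M-1)*Z+\epsilon X*(\hat\nabla M+MZ),\\ \partial_tP_{kij}&=2\epsilon M\hat\nabla_kX_{ij}+2(M-1)Z_{kij}+2(q_{ij}+\epsilon X_{ij})\partial_kM-\partial_t(q_{ki}f_j+q_{kj}f_i),\\ \partial_tX_{ij}&=\tfrac12\epsilon w^3Mq^{kl}\hat\nabla_kP_{lij}-2X_{ij}+2(M-1)X_{ij}+\epsilon\,\mathcal Q_{ij}.\end{aligned}\tag{27}$$

A star denotes contractions with coefficients that are smooth in $q$. The term $\mathcal Q$ is smooth in the state $(q,f,P,X)$ and in $M$, $\hat\nabla M$, $\hat\nabla^2M$. All these coefficients depend on $t$ only through $\sigma$ and $\epsilon$, and remain bounded as $t\to\infty$.

For given $M$ the system is symmetric hyperbolic, with energy

$$E=\sum_{r=0}^s\int_\Sigma\Big(|\hat\nabla^r(q-\hat q)|^2+|\hat\nabla^rf|^2+|\hat\nabla^rX|^2+\tfrac14w^3q^{kl}\langle\hat\nabla^rP_k,\hat\nabla^rP_l\rangle\Big).\tag{28}$$

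Indeed, the highest derivatives in $dE/dt$ combine into $\epsilon w^3Mq^{kl}\hat\nabla_k\langle\hat\nabla^rX,\hat\nabla^rP_l\rangle$, which is integrated by parts.

The coefficients of Eq. (23) contain no derivatives of the state. Near an admissible state, $M$ is therefore a Lipschitz function of the state from $H^r$ to $H^{r+2}$, for $r=s-1$ and $r=s$. So $\hat\nabla^2M$ is as regular as the state itself.

The usual iteration for symmetric hyperbolic systems [18] now applies. Given one iterate, solve Eq. (23), and then solve the linear hyperbolic system for the next iterate. For a short time the iterates are bounded in $H^s$ and contract in $H^{s-1}$. We obtain a unique local solution, which continues as long as it remains bounded in $H^s$ and uniformly admissible.

We must check that it solves Eqs. (10). Take data that satisfy the constraints, with $\zeta=0$ and $Z=\hat\nabla q$. The difference $Z-\hat\nabla q$ has time derivative $2(M-1)(Z-\hat\nabla q)$, so it remains zero.

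For the rest of this check we use the metric $h$. Let $\mathcal G_{\mu\nu}$ be the trace reverse of $\mathcal R_{\mu\nu}$. Then $\mathcal G_{\perp j}=\mathcal C_j$, and $\mathcal C=\mathcal G_{\perp\perp}$ is the error in the Hamiltonian constraint. Put $Y=\mathcal C+\frac12D^j\zeta_j$. The reduced equations say that $\mathcal R_{ij}=-D_{(i}\zeta_{j)}$ and $\mathcal R_{\perp\perp}+\beta\mathcal E=0$. Hence

$$\mathcal G_{ij}=-D_{(i}\zeta_{j)}+h_{ij}(D^k\zeta_k+\mathcal C),\qquad\mathcal R_{\perp\perp}=2Y,\qquad\mathcal E=-2Y/\beta .$$

By construction $K=-\beta\Pi$ and $D_i\ln|p|=\beta D_i\phi-D_i\ln N$. These give $\tilde\nabla^\mu(ph_{\mu\nu})=\beta p\,\partial_\nu\phi$, so the Bianchi identity becomes $\tilde\nabla^\mu\mathcal G_{\mu\nu}=-\mathcal E\,\partial_\nu\phi$. Combine it with Eq. (26), and put $\Xi_{ij}=D_i\zeta_j-2h_{ij}Y$. We find

$$\partial_\perp\zeta_j\simeq0,\qquad\partial_\perp Y\simeq0,\qquad\partial_\perp\mathcal C_j\simeq-\tfrac12D^i\Xi_{ij},\qquad\partial_\perp\Xi_{ij}\simeq-2D_i\mathcal C_j .$$

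Here $\simeq$ omits terms linear in $\zeta,Y,\mathcal C_j,\Xi$ with bounded coefficients. Gronwall's inequality applies to

$$\int_\Sigma\big(|\zeta|^2+Y^2+|\mathcal C_j|^2+\tfrac14|\Xi|^2\big),$$

which vanishes initially. Therefore $\mathcal R_{\mu\nu}=\mathcal E=0$ at all times.

### C. Acceleration for all times

We can now state the main result.

*Let $F$ satisfy (6), and fix $\Sigma$, $\hat q$, $s\ge5$ and any number $B$. There is a $T_*$ with the following property. Let data at a time $T\ge T_*$ satisfy Eqs. (21), (22) and*

$$\|q\|_{s+1}+\|q^{-1}\|_{L^\infty}+\|X\|_s\le B .\tag{29}$$

*Then the vacuum solution exists for all $t\ge T$. The metric $g$ is future timelike and null geodesically complete, and $\ddot a>0$ on every flow line for all $t\geq T$. Moreover, $\bar q$ converges in $H^s$ and $\dot a/a\to H_*/w_\infty^2$, where $w_\infty$ is the unique positive solution of*

$$-2\bar\Delta_\infty w_\infty+\bar R_\infty w_\infty=6w_\infty^{-3}.\tag{30}$$

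The bound $B$ is arbitrary, and the shear may be comparable with the spatial curvature. Large $T$ means small $\chi$, so that the Hubble radius is short compared with the scale of the inhomogeneities.

For the proof, suppose that the left side of (29) stays below some $B_1>B$ on an interval starting at $T$. The letter $C$ denotes constants that may depend on $B$ but not on $B_1$. The symbol $O(\epsilon)$ denotes terms bounded by $\epsilon(t)$ times a constant that may depend on $B_1$. Since $T_*$ is chosen last, these terms and their time integrals are as small as we need. Our aim is a bound independent of $B_1$.

*The lapse.* By Eq. (11), $\mathcal H^2(\sigma-1)=w^{-2}+O(\epsilon)$ and $\mathcal H^2\sigma_\ell=-4w^{-2}+O(\epsilon)$. Hence, in $H^s$,

$$\mathcal U=w^{-3}|A|^2+12w^{-5}+O(\epsilon),\qquad\mathcal S=12w^{-5}+O(\epsilon).\tag{31}$$

The state is thus uniformly admissible, and $\|M\|_{s+2}$ is bounded in terms of $B_1$.

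*The shear and the conformal metric.* Equation (19) gives $\partial_t\bar q=O(\epsilon)$ in $H^s$. Equation (20) gives $\partial_tX^i{}_j+2X^i{}_j=O(\epsilon)$ in $H^{s-1}$. Therefore

$$\|\bar q(t)-\bar q(T)\|_s=O(\epsilon(T)),\qquad\|X^i{}_j\|_{s-1}\le Ce^{-(t-T)}.\tag{32}$$

*The conformal factor.* Equations (25) and (31) give

$$-\tfrac1{12}\max\big(w^2|A|^2\big)-O(\epsilon)\le M-1\le O(\epsilon).\tag{33}$$

Since $\partial_t\ln w=2(M-1)+O(\epsilon)$, the upper bound yields $w\le C$. The lower bound and (32) then yield $w\ge1/C$. Equation (25) now also gives $M\ge1/C$.

The constraint (21) reads, with an error small in $H^s$,

$$-2\bar\Delta w+\bar Rw=|A|^2/w+6/w^3+O(\epsilon).\tag{34}$$

Its coefficients are controlled by (32). Starting from the pointwise bounds on $w$, elliptic regularity gives $\|w\|_s\le C$. Hence $\|q\|_s\le C$.

*The highest derivatives.* The difference $M-1$ solves Eq. (23) with source $\mathcal S-\mathcal U=-w^{-3}|A|^2+O(\epsilon)$. The coefficients are now bounded by $C$ in $H^{s-1}$, and $\mathcal U\ge1/C$. So

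$$\|M-1\|_{s+1}\le Ce^{-2(t-T)}+O(\epsilon).\tag{35}$$

Consider $dE/dt$. The principal terms of (27), and their commutators with $\hat\nabla^r$, contribute $O(\epsilon)$. The term $-2X$ contributes a nonpositive amount. Every other term in (19) and (27) is either $O(\epsilon)$, or is $M-1$ or $\hat\nabla M$ multiplied by an expression at most linear in $(f,P,X)$. The time derivative of the weight in (28) is bounded by $C|M-1|+O(\epsilon)$. Consequently

$$\frac{dE}{dt}\le Ce^{-2(t-T)}(1+E)+O(\epsilon).$$

Gronwall's inequality gives $E\le C$. The left side of (29) is therefore bounded by a constant independent of $B_1$. Take $B_1$ to be twice this constant, and then choose $T_*$. The assumed bound improves itself, and the solution exists for all $t\ge T$.

*The expansion.* By (19) and (35), $q$ converges in $H^s$. Equation (15) gives

$$\dot a=\frac{2(\mathcal H+x)}{(2+\alpha)w},\qquad a=\frac{e^{2t}w}{J}.$$

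Differentiating, $\partial_t\ln\dot a=2(2-M)+O(\epsilon)$ and $\partial_t\ln a=2M+O(\epsilon)$. Thus

$$\frac{a\ddot a}{\dot a^2}=\frac{2-M}{M}+O(\epsilon).\tag{36}$$

By (33) this is at least $1-O(\epsilon)$, and it tends to one. The same formulae give $\dot a/a\to H_*/w_\infty^2$.

Equation (30) is the limit of Eq. (34). If $w_1$ and $w_2$ are positive solutions, then $w_1^{-4}\ge w_2^{-4}$ at a maximum of $w_1/w_2$. Hence $w_1\le w_2$ everywhere, and uniqueness follows by exchanging them.

*Completeness.* The physical metric has lapse $N_g=\epsilon e^{2t}w^2M/J$. This is bounded above and away from zero, and has bounded spatial derivatives. The physical spatial metric is $e^{4t}w^2\bar q/J^2$. Its logarithmic time derivative is $4M+O(\epsilon)$, so its second fundamental form $K^g_{ij}$ is positive definite.

Let $v$ be the tangent of a future causal geodesic with affine parameter $\lambda$, and let $\omega=-g(v,u)$. Then

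$$\frac{d\omega}{d\lambda}=-K^g_{ij}v^iv^j-\omega v^i\partial_i\ln N_g,\qquad\frac{dt}{d\lambda}=\frac{\omega}{N_g}.$$

It follows that $d\ln\omega/dt$ is at most a constant times $e^{-2t}$. So $\omega$ is bounded, and $\lambda=\int N_g\,dt/\omega$ diverges. This completes the proof.

### D. Which spaces accelerate, and how fast?

Data satisfying (29) are plentiful. Choose any smooth metric $\bar q$ with $\bar R>0$, and set $\hat q=\bar q$. Choose any smooth transverse trace-free tensor $A$, however large. Equation (22) is solved by

$$\mathcal H+x=\mathcal H\exp\Big[-3\int_T^{T+\psi}(\sigma-1)\,d\ell\Big],$$

for which $x=O(\epsilon)$.

By Eq. (11), the remaining constraint (21) depends smoothly on $z=e^{-2T}$. At $z=0$ it is Eq. (34) without the error term. Small and large constants are subsolutions and supersolutions, so this equation has a positive solution. Its linearization

$$-2\bar\Delta+\bar R+|A|^2w^{-2}+18w^{-4}$$

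is invertible. The implicit function theorem then provides data for all large $T$, obeying (29) with $B$ independent of $T$.

Conversely, Eq. (12) gives $R(h)>0$ on any expanding slice. We conclude:

*A closed three-manifold carries an ever accelerating vacuum solution, with flow orthogonal to its slices, if and only if it admits a metric of positive scalar curvature.*

In the orientable case these manifolds are the connected sums of spherical space forms and copies of $S^2\times S^1$ [19].

Let $H_\infty=H_*/w_\infty^2$. Evaluating Eq. (30) at the extrema of $w_\infty$ gives

$$\min\bar R_\infty\le6H_\infty^2/H_*^2\le\max\bar R_\infty .$$

So $H_\infty$ is constant when $\bar R_\infty$ is constant, and the converse is immediate from Eq. (30). By (32), data built from a nonconstant $\bar R$ have nonconstant $\bar R_\infty$ when $T$ is large. These universes keep a position-dependent Hubble rate for ever, in contrast with those driven by a cosmological constant.

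### E. Stability of the whole history

On the RW solution one has $\mathcal H=(\dot a-1/\dot a)/2$, and Eq. (24) gives

$$\mathcal U=\mathcal S=6-\frac{3\sigma_\ell}{2\sigma(\sigma-1)}=\frac{a^2R}{1+\dot a^2}.$$

The solution is therefore admissible wherever $R>0$.

Suppose that $R>0$ from a time $t_0$ onward. The right sides of (19) and (27) vanish on the RW state, where $E=0$. Near it, $\|M-1\|_{s+2}\le C\sqrt E$. Hence $dE/dt\le CE$ on any finite interval $[t_0,T]$, with $C$ now depending on that interval. Sufficiently close data stay close up to $T$, and so does $a\ddot a/\dot a^2$ on each flow line. Taking $T\ge T_*$, Sec. III C applies from there on. We conclude:

*Every RW solution of a theory satisfying (6), with $R>0$, is nonlinearly stable to the future. Nearby vacuum data follow the same eras of acceleration and deceleration, are future complete, and end in permanent acceleration.*

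This covers the history (8), including its inflationary era.

## IV. THE EFFECT OF MATTER

With matter minimally coupled to $g$, Eq. (3) gives

$$\dot a^2=\frac{1-a^3\rho/3J}{|1+\alpha|}.$$

Radiation becomes irrelevant at late times. Dust with $a^3\rho<3J(0)$ lowers the final Hubble rate by a constant factor and leaves the acceleration in place.

For a radiation fluid, the result of Sec. III C holds without symmetry. We add to (29) the $H^s$ norms of $\ln(a^4\rho)$ and of the spatial frame components of the fluid four-velocity.

To see this, note that the stress tensor is trace free. It is therefore conserved in every conformal frame after rescaling, and it does not source $\phi$. We write the Euler equations in the metric

$$b^{-2}\tilde g=-(\epsilon wM)^2dt^2+\bar q .$$

In an orthonormal frame they form a symmetric hyperbolic system [20], which we append to (27). Its spatial derivative terms carry the factor $\epsilon wM$. Its other terms are linear in $\partial_t\bar q$, $\epsilon\hat\nabla(wM)$ and $\epsilon wM\hat\nabla\bar q$, all of which are $O(\epsilon)$ in $H^s$. The fluid's $H^s$ energy thus changes only by $O(\epsilon(T))$.

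The fluid enters Eqs. (21), (23) and (27) without derivatives, through $e^{2t}$ times the frame components of its stress tensor in the metric $\tilde g$. These terms are $O(\epsilon)$, so all the estimates of Sec. III C are unchanged. The propagation of the constraints is also unchanged, since the added stress tensor is conserved.

## V. THE LOCAL LIMIT

The effective gravitational coupling is proportional to $1/F$, and $\dot F/F=\alpha\,\dot a/a$. Under (6) it changes faster than the Hubble rate. Lunar laser ranging limits the variation of Newton's constant to about $10^{-3}$ of that rate [21]. We have no screening mechanism to offer, so these models do not describe the solar system.

The difficulty is not peculiar to (6). For any $F$, Eq. (3) gives

$$\alpha=\frac{\rho a^2}{3F\dot a^2}-\frac{k}{\dot a^2}-1 .$$

A nearly flat universe with a matter fraction near $0.3$ has $\alpha\simeq-0.7$, whatever coupling function is chosen.

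## VI. CONCLUSION AND DISCUSSION

A divergence-free vector coupled to curvature can accelerate empty spacetime, as Ref. [1] suggested. This happens when space has positive curvature and $F$ falls slightly faster than $1/a$. Inflation can then last arbitrarily long, and its rate is set by the charge of the vector.

The RW symmetry is not needed. The Cauchy problem is well posed for admissible data. Arbitrarily inhomogeneous data with small $\chi$ accelerate for ever, on exactly the closed manifolds that admit positive scalar curvature. The final expansion rate retains a memory of the spatial geometry through Eq. (30).

Our results concern the future only, and say nothing about the initial singularity or the primordial spectrum. Inhomogeneous dust has not been treated. Outside the homogeneous and nearly RW cases, small $\chi$ remains a hypothesis. A realistic model would also need a coupling that preserves the structure of Eq. (12) while keeping the local strength of gravity constant.

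## References

[1] A. Tartaglia and M. Capone, *A darkless space-time*, arXiv:gr-qc/0601033.

[2] A. Tartaglia and N. Radicella, *Vector field theories in cosmology*, arXiv:0708.0675.

[3] A. Tartaglia, M. Capone, V. Cardone and N. Radicella, *Fitting the luminosity data from type Ia supernovae in the frame of the Cosmic Defect theory*, arXiv:0801.1921.

[4] N. Radicella, M. Sereno and A. Tartaglia, *Dark energy as an elastic strain fluid*, arXiv:1211.3125.

[5] D. Bettoni and S. Liberati, JCAP 08 (2015) 023.

[6] S. Silveravalle, A. Lapi, F. Benetti and S. Liberati, *Cosmology with a non-minimally coupled dark matter fluid II*, arXiv:2607.00137.

[7] H. Friedrich, Commun. Math. Phys. **107**, 587 (1986).

[8] H. Ringström, Invent. Math. **173**, 123 (2008).

[9] P. G. LeFloch and C. Wei, arXiv:1512.03754.

[10] P. Mondal, *A large data result for vacuum Einstein's equations*, arXiv:2502.11289.

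[11] R. M. Wald, Phys. Rev. D **28**, 2118 (1983).

[12] J. D. Brown, Class. Quantum Grav. **10**, 1579 (1993).

[13] N. Afshordi, D. J. H. Chung and G. Geshnizjani, Phys. Rev. D **75**, 083513 (2007).

[14] Y. Choquet-Bruhat and T. Ruggeri, Commun. Math. Phys. **89**, 269 (1983); A. Anderson and J. W. York, Phys. Rev. Lett. **82**, 4384 (1999).

[15] L. Andersson and V. Moncrief, Ann. Henri Poincaré **4**, 1 (2003).

[16] J. Isenberg, Class. Quantum Grav. **12**, 2249 (1995).

[17] J. Milnor, Adv. Math. **21**, 293 (1976).

[18] T. Kato, Arch. Rational Mech. Anal. **58**, 181 (1975); M. E. Taylor, *Partial Differential Equations III* (Springer), Chap. 16.

[19] M. Gromov and H. B. Lawson, Ann. Math. **111**, 423 (1980); G. Perelman, arXiv:math/0303109.

[20] A. D. Rendall, *Partial Differential Equations in General Relativity* (Oxford, 2008). For the use of conformal invariance, see C. Lübbe and J. A. Valiente Kroon, Ann. Phys. **328**, 1 (2013).

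[21] F. Hofmann and J. Müller, Class. Quantum Grav. **35**, 035015 (2018).
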